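\documentclass[12pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\ol}{\overline}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\AB}[1]{\langle#1\rangle}

\title{Regular Completions and Generic Dynamics:\\A Non-Isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that the generic dynamics factor of Dyer and Takenouchi is not the regular completion of any separable $C^*$-algebra. More generally, outside type I, neither the regular completion nor the injective envelope of a separable $C^*$-algebra has a faithful normal conditional expectation onto a commutative subalgebra. As a by-product, we solve Sait\^o's smallness problem.
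\end{abstract}

\section{Introduction}

A $C^*$-algebra is \emph{monotone complete} if each bounded increasing net of self-adjoint elements has a supremum, and a positive map is \emph{normal} if it preserves these suprema.%
\footnote{Our $C^*$-algebras are unital. This loses nothing, since the completions below are defined for a nonunital algebra by first adjoining a unit.}
A monotone complete factor that is not a von Neumann algebra is called \emph{wild}.

The hyperfinite II$_1$ factor can be reached in two ways: by forming the crossed product of an ergodic action, or by completing the CAR algebra. Each way has a counterpart with Baire category in place of measure, and these counterparts are the two classical sources of wild factors.

The first starts from the Dixmier algebra, which consists of the bounded Borel functions on $[0,1]$ modulo those vanishing off a meagre set. Dyer \cite{Dye70} and Takenouchi \cite{Tak78} obtained wild factors as monotone complete crossed products of this algebra. Sullivan, Weiss, and Wright \cite{SWW86} proved that all free, generically ergodic actions of countably infinite groups give the same result, the \emph{generic dynamics factor} $\cG$. It is of type III, it has a faithful normal conditional expectation onto the Dixmier algebra, and as a monotone complete algebra it is generated by a copy of the CAR algebra.

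The second is Wright's \emph{regular completion} $\ol\cA$ of a separable $C^*$-algebra $\cA$ \cite{Wri76a}. Hamana \cite{Ham81} defined it for arbitrary $\cA$, as the monotone closure of $\cA$ in its injective envelope $I(\cA)$. If $\cA$ is separable, simple, and infinite-dimensional, then $\ol\cA$ is a wild factor of type III \cite{Wri76b}.

Do the two ways still meet? For the CAR algebra, this means:
\begin{itemize}
\item[]
Is the generic dynamics factor isomorphic to the regular completion of the CAR algebra?
\end{itemize}
Allowing arbitrary ingredients on both sides, it means:
\begin{itemize}
\item[]
Can a wild factor be both a monotone complete crossed product of a commutative algebra, and the regular completion or the injective envelope of a separable $C^*$-algebra?
\end{itemize}
The difficulty of telling wild factors apart is a recurring theme in the work of Sait\^o and Wright \cite{SW13,SW15}. Large families of pairwise non-isomorphic wild factors were found by Hamana \cite{Ham01} and in \cite{SW07,SW13}, by varying the commutative algebra. To our knowledge, the two questions above have remained open. We answer both in the negative.

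\begin{thm}\label{main}
Let $\cM$ be a monotone complete $C^*$-algebra such that $I(\cM)\cong I(\cA)$ for a separable $C^*$-algebra $\cA$; for instance, $\cM=\ol\cA$ or $\cM=I(\cA)$. If $\cM$ has a faithful normal conditional expectation onto a commutative $C^*$-subalgebra, then $\cM$ is of type I.

In particular, $\cG\not\cong\ol\cA$, and even $I(\cG)\not\cong I(\cA)$, for every separable $\cA$.
\end{thm}

So the regular completion of the CAR algebra has no Cartan subalgebra, although it is generated by an increasing sequence of matrix algebras. The commutative subalgebra in the theorem need not even be maximal. When it consists of the scalars, the theorem is a known statement about normal states. This is the closest earlier result; see Wright \cite{Wri76b} and Argerami and Farenick \cite{AF08}.

The method comes from the counterexample of Kaad and Skeide \cite{KS23}, a closed submodule with zero orthogonal complement on which a nonzero bounded module map vanishes. They spend one orthogonal summand on each point $q_n$ of a dense sequence, and give it the weight $2^{-n}$. Density forces the complement to be zero, while summability lets the module map survive. They deduce that an essential hereditary subalgebra can act degenerately in every faithful representation. The following classical example shows why a device of this kind bears on injective envelopes.

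\begin{ex}
Let $(q_n)_{n\ge1}$ be dense in $[0,1]$. Surround $q_n$ by an open interval of length $2^{-n-1}$, and let $p\in L^\infty[0,1]$ be the indicator function of the union. Multiplication by $p$ is completely isometric on $C[0,1]$. In the injective envelope of $C[0,1]$, the only projection with this property is $1$. But $\int p\le\frac12$. So the inclusion $C[0,1]\subset L^\infty[0,1]$ is not an injective envelope.
\end{ex}

We shall replace the $q_n$ by a dense sequence of matrices over a separable subalgebra, and again spend one orthogonal summand on each. A wild factor has no normal state with which to weigh the summands. The weights have to take values in the commutative subalgebra, and they have to be uniformly small. For the identity map of the Dixmier algebra there are no projections of small weight except $0$. The main point, Lemma \ref{small}, is that outside type I a conditional expectation always has enough of them.

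The last section contains a consequence for Furstenberg boundaries, and the solution of a problem from \cite{Sai09} on $C^*$-algebras with separable state space.

\section{The construction}

Every monotone complete $C^*$-algebra $\cM$ is an $AW^*$-algebra, and the supremum of an increasing sequence of its projections is a projection \cite{SW15}. A projection $e$ is \emph{abelian} if $e\cM e$ is commutative. We use the following standard facts about $AW^*$-algebras; see \cite{Ber72}.
\begin{itemize}
\item[(A)]
If $x\ne0$, then $x\cM$ contains a nonzero projection, together with all its subprojections.
\item[(B)]
If $q\cM q'\ne\{0\}$ for projections $q,q'$, then $q$ and $q'$ have nonzero equivalent subprojections. Hence every noncommutative corner of $\cM$ contains nonzero $2\times2$ matrix units.
\item[(C)]
There is a central projection $z$ such that $(1-z)\cM$ is of type I and $z$ dominates no nonzero abelian projection.
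\end{itemize}
We shall often apply (A) to the positive part of a self-adjoint element $x\in q\cM q$. If $x_+\ne0$, we get a nonzero projection $e=x_+y\le q$, and $exe=y^*x_+^3y\ge0$.

About the injective envelope of a $C^*$-algebra $\cA$ we need only that it is an essential extension \cite{Ham79a,Ham79b}:
\begin{itemize}
\item[(D)]
A unital completely positive map on $I(\cA)$ that is completely isometric on $\cA$ is completely isometric.
\end{itemize}
A unital completely positive map is completely isometric as soon as it preserves the norms of positive matrices. To see this, apply it to
$\bigl(\begin{smallmatrix}\norm{x}&x\\x^*&\norm{x}\end{smallmatrix}\bigr)$.

From now on, $\cM$ is monotone complete, $z$ is as in (C), and $\Phi$ is a conditional expectation from $\cM$ onto a commutative $C^*$-subalgebra $\cD=C(\Omega)$. The next two lemmas do not require $\Phi$ to be normal.

\begin{lem}\label{small}
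For every nonzero projection $f\le z$ and every $\eta>0$, there is a nonzero projection $e\le f$ with $\norm{\Phi(e)}\le\eta$.
\end{lem}

\begin{proof}
Let $c$ be the infimum of $\norm{\Phi(e)}$ over the nonzero projections $e\le f$, and suppose that $c>0$. Fix an integer $N>3/c$ and distinct rank-one projections $P_1,\dots,P_N$ in $M_2(\mathbb C)$. Then
\[
\theta~:=~\tfrac12\max_{i\ne j}\norm{P_i+P_j}~<~1.
\]
By the definition of $c$, there is a nonzero projection $g\le f$ with $c':=\theta\norm{\Phi(g)}<c$. Choose $c''$ with $c'<c''<c$.

Since $g$ is not abelian, $g\cM g$ contains nonzero matrix units $(u_{jk})_{j,k=1,2}$. We use them to regard the $P_i$ as projections under $g$. For $i\ne j$ we have $P_i+P_j\le2\theta g$, and therefore $\Phi(P_i)+\Phi(P_j)\le2c'$. So the sets
\[
\{\omega\in\Omega\colon\Phi(P_i)(\omega)>c'\},\qquad i=1,\dots,N,
\]
are pairwise disjoint. Let $h\colon[0,1]\to[0,1]$ be continuous, equal to $0$ on $[0,c']$ and to $1$ on $[c'',1]$. The positive elements $d_i:=h(\Phi(P_i))$ of $\cD$ then satisfy $\sum_id_i\le1$.

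Take a state $\rho$ of $\cM$ with $\rho(u_{11})=1$, and define a state $\tau$ by
\[
\tau(x)~:=~\tfrac12\rho(u_{11}xu_{11}+u_{12}xu_{21}).
\]
For all $x\in\cM$ we have $\tau(u_{jk}x)=\frac12\rho(u_{1k}xu_{j1})=\tau(xu_{jk})$. It follows that $\tau(P_i)=\frac12$ and that
\[
\tau(d_i)~=~\tau(P_id_iP_i)+\tau\bigl((1-P_i)d_i(1-P_i)\bigr).
\]
Hence there is an $i$ with $\tau(P_id_iP_i)\le1/N$. For this $i$, the element $\frac3NP_i-P_id_iP_i$ has a strictly positive value under $\tau$, so its positive part is nonzero. By (A), there is a nonzero projection $e\le P_i$ with $ed_ie\le\frac3Ne$. Because $\Phi$ is a $\cD$-bimodule map,
\[
\norm{d_i\Phi(e)}
~=~\norm{\Phi(d_i^{1/2}ed_i^{1/2})}
~\le~\norm{d_i^{1/2}ed_i^{1/2}}
~=~\norm{ed_ie}
~\le~\tfrac3N.
\]

Let $\omega\in\Omega$. If $\Phi(P_i)(\omega)\ge c''$, then $d_i(\omega)=1$, and so $\Phi(e)(\omega)\le3/N$. Otherwise, $\Phi(e)(\omega)\le\Phi(P_i)(\omega)<c''$. Thus $\norm{\Phi(e)}\le\max(3/N,c'')<c$, which contradicts the definition of $c$.
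\end{proof}

We view the space $\cM^k$ of columns as a Hilbert $\cM$-module, with $\AB{v,w}=\sum_iv_i^*w_i$. Elements of $\cM$ act entrywise on columns and on matrices. Let $a\in M_k(\cM)$ be positive and let $\lambda<\norm a$. Then $(a-\lambda)_+$ has a nonzero column $w$, and $\AB{w,(a-\lambda)w}$ is a diagonal entry of $(a-\lambda)_+^3$. Therefore
\begin{equation}\tag{$*$}
\AB{wy,awy}~\ge~\lambda\AB{wy,wy}\qquad\text{for all }y\in\cM.
\end{equation}
So every nonzero element of the submodule $w\cM$ witnesses that $\norm a\ge\lambda$. The next lemma captures one such element at a small cost.

\begin{lem}\label{capture}
Let $0\ne w\in\cM^k$, let $p\ge1-z$ be a projection, and let $\eta>0$. Then there are $y\in\cM$ and a projection $r\le1-p$ such that
\[
(p+r)wy~=~wy~\ne~0\qquad\text{and}\qquad\norm{\Phi(r)}~\le~\eta.
\]
\end{lem}

\begin{proof}
We treat one coordinate at a time. If $(1-p)w_1=0$, put $r_1=0$ and $y_1=1$. Otherwise, by (A) and Lemma \ref{small}, there is a nonzero projection of the form $r_1=(1-p)w_1y_1$ with $\norm{\Phi(r_1)}\le\eta/k$. In both cases,
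\[
r_1\le1-p,\qquad wy_1\ne0,\qquad w_1y_1\in(p+r_1)\cM.
\]
Replace $w$ by $wy_1$ and $p$ by $p+r_1$, and go on to the next coordinate. A coordinate that has been treated stays in its right ideal under further right multiplications. After $k$ steps, put $y=y_1\cdots y_k$ and $r=r_1+\dots+r_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Identify $I(\cM)$ and $I(\cA)$, and call this algebra $I$. Say that a projection $p\in\cM$ \emph{norms} a unital $C^*$-subalgebra of $I$ if $\norm{pap}=\norm a$ for all positive matrices $a$ over that subalgebra. If $p$ norms $\cA$, then by (D) the map $x\mapsto pxp$ from $I$ to $pIp$ is isometric. This map annihilates $1-p$. So $1$ is the only projection that norms $\cA$.

We first find a separable unital $C^*$-subalgebra $\cB$ of $\cM$ with the same property. (If $\cA\subset\cM$, we may take $\cB=\cA$.) Fix a positive matrix $a$ over $\cA$ and $\delta>0$. Suppose that for every finite set $S\subset\cM$ there is a projection $p_S$ that norms $C^*(1,S)$ and satisfies $\norm{p_Sap_S}\le\norm a-\delta$. Order the sets $S$ by inclusion. Then $x\mapsto(p_Sxp_S)_S$ induces a unital completely positive map from $I$ into the quotient of $\prod_Sp_SIp_S$ by the nets that tend to $0$ in norm. This map is completely isometric on $\cM$ but decreases the norm of $a$, contradicting (D) for $\cM$.

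Hence there is a finite set $S(a,\delta)\subset\cM$ such that $\norm{pap}>\norm a-\delta$ whenever $p$ norms $C^*(1,S(a,\delta))$. Let $\cB$ be generated by $1$ and the sets $S(a,1/m)$, where $m\ge1$ and $a$ runs through a countable dense subset of each $M_k(\cA)_+$. A projection that norms $\cB$ also norms $\cA$, so it equals $1$.

Now choose a countable dense subset of each $M_k(\cB)_+$. List all their members in one sequence $(a_n)_{n\ge1}$, repeating each infinitely often. Let $w^{(n)}\ne0$ be a column that satisfies $(*)$ for $a_n$ and $\lambda_n:=\norm{a_n}-1/n$. Fix $\ve>0$ and put $p_0:=1-z$. By Lemma \ref{capture}, we find recursively projections $r_n\le1-p_{n-1}$ and nonzero vectors $v_n\in w^{(n)}\cM$ such that, with $p_n:=p_{n-1}+r_n$,
\[
p_nv_n~=~v_n\qquad\text{and}\qquad\norm{\Phi(r_n)}~\le~2^{-n}\ve.
\]
Let $p\in\cM$ be the supremum of the $p_n$. Then $pv_n=v_n$, and $(*)$ gives
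\[
\norm{pa_np}\,\norm{v_n}^2~\ge~\norm{\AB{v_n,a_nv_n}}~\ge~\lambda_n\norm{v_n}^2.
\]
By density, $p$ norms $\cB$. So $p=1$, that is,
\[
z~=~\sup_n\,(r_1+\dots+r_n).
\]
On the other hand, $\Phi(r_1+\dots+r_n)\le\ve1$ for every $n$. If $\Phi$ is normal, it follows that $\Phi(z)\le\ve1$. As $\ve$ was arbitrary, $\Phi(z)=0$. If $\Phi$ is also faithful, then $z=0$, and $\cM$ is of type I.

For the last assertion, note that $\cG\cong\ol\cA$ would imply $I(\cG)\cong I(\ol\cA)=I(\cA)$, and apply the first assertion to the type III factor $\cG$.
\end{proof}

When $z=1$, the parallel with \cite{KS23} is visible in the result. The closure $F$ of $\bigcup_np_n\cM$ is a submodule of the Hilbert module $\cM$ with $F^\perp=\{0\}$, yet $\Phi$ has norm at most $\ve$ on the hereditary subalgebra $F\cap F^*$.

Commutativity of the range of $\Phi$ entered only through Lemma \ref{small}. For factors, a diffuse centre serves equally well. This excludes also crossed products whose coefficient algebra is noncommutative with diffuse centre.

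\begin{prop}
Let $\cM$ be a monotone complete factor, not of type I, with $I(\cM)\cong I(\cA)$ for a separable $\cA$. If $\Psi\colon\cM\to\cM$ is a normal unital conditional expectation with range $\cN$, then the centre of $\cN$ has a minimal projection.
\end{prop}

\begin{proof}
Suppose not. We show that the conclusion of Lemma \ref{small} holds for $\Psi$. Since $z=1$, the preceding proof then gives $\Psi(1)=0$, which is absurd.

By normality, $\cN$ and its centre $C(\Omega)$ are monotone closed in $\cM$. So $\Omega$ is extremally disconnected, and by assumption it has no isolated points. Fix a projection $f\ne0$ and $\eta>0$. Each state $\psi$ of $f\cM f$ defines a probability measure on $\Omega$, by $d\mapsto\psi(fdf)$. If $S\subset\Omega$ is finite, the projections $d\in C(\Omega)$ that equal $1$ on $S$ decrease to $0$, and so do the elements $fdf$. Hence the measure of some state gives $S$ a mass less than $\eta$.

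Choose $m\ge1/\eta$ states in succession, each time taking for $S$ the set of points at which an earlier measure has an atom of mass at least $\eta$. At any point, at most one of the $m$ measures has such an atom. So the measure of the average $\psi$ of these states has no atom larger than $2\eta$. By compactness, there are projections $d_1,\dots,d_\ell\in C(\Omega)$ with sum $1$ and $\psi(fd_if)<3\eta$.

The algebra $f\cM f$ is prime. By (A), it has no nonzero commutative hereditary subalgebra, so it is antiliminal. In such an algebra the pure states are weak$^*$ dense in the state space \cite[11.2.4]{Dix77}, so we may assume that $\psi$ is pure. By \cite[Proposition 2.2]{AAP86}, there is then a net of positive norm-one elements $h\in f\cM f$ with $\norm{hxh-\psi(x)h^2}\to0$ for all $x\in f\cM f$. A nonzero projection $e\in(h-\frac12)_+\cM$ lies under $f$ and has the form $hy$ with $\norm y\le2$. Thus
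\[
\norm{exe-\psi(x)e}~\le~4\norm{hxh-\psi(x)h^2}.
\]
For a suitable $h$, we get $\norm{ed_ie}<3\eta$ for all $i$. As the $d_i$ are central in $\cN$, we conclude that $\norm{\Psi(e)}=\max_i\norm{\Psi(d_ied_i)}<3\eta$.
\end{proof}

\section{Two applications}

Let $G$ be a countable group with Furstenberg boundary $\partial_FG$. By Hamana \cite{Ham85} (see also Kalantar and Kennedy \cite{KK17}), we have
\[
C^*_r(G)~\subset~C(\partial_FG)\rtimes_rG~\subset~I(C^*_r(G)).
\]
The monotone complete crossed product of $C(\partial_FG)$ by $G$ is injective and also contains the algebra in the middle. This makes it a natural candidate for the injective envelope.

\begin{cor}
If $G$ is infinite and $C^*_r(G)$ is simple, then $I(C^*_r(G))$ is not isomorphic to the monotone complete crossed product of $C(\partial_FG)$ by $G$, nor to that of any other commutative algebra by a discrete group.
\end{cor}

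\begin{proof}
The quotient map by a proper closed ideal of $I(C^*_r(G))$ is injective on $C^*_r(G)$, hence injective by (D). So $I(C^*_r(G))$ is simple, unital, and infinite-dimensional, and therefore has no nonzero abelian projection. A monotone complete crossed product has a faithful normal conditional expectation onto its coefficient algebra. Now apply Theorem \ref{main}.
\end{proof}

The second application uses the argument of Lemma \ref{capture} rather than the theorem. A $C^*$-algebra is \emph{small} if it has a unital complete isometry into $B(\ell^2)$. The state space of a small algebra is weak$^*$ separable. Sait\^o \cite{Sai09} proved the converse for simple algebras and left the general case open; this is his \emph{smallness problem}.

\begin{thm}\label{smallness}
Every unital $C^*$-algebra with weak$^*$ separable state space is small.
\end{thm}

Call a $C^*$-algebra \emph{countably normed} if it has a sequence of positive functionals $\vp_n$ of norm at most $1$ such that $\norm x=\sup_n\vp_n(x)$ for all $x\ge0$. This property passes to subalgebras, corners, and finite direct sums. In the next proof we spend one projection on each $\vp_n$ and each degree of accuracy.

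\begin{lem}\label{double}
If an $AW^*$-algebra $\cM$ is countably normed, then so is $M_2(\cM)$.
\end{lem}

\begin{proof}
If $\cM$ is commutative, use the functionals $a\mapsto\vp_n(\AB{\xi,a\xi})$, where $\xi$ runs through a countable dense set of unit vectors in $\mathbb C^2$. After splitting off the largest commutative direct summand, we may therefore assume that $\cM$ has none.

Call a projection $r$ \emph{thin} if $r\precsim1-r$. Every nonzero projection $q$ dominates a noncentral projection $q'$, since otherwise $q\cM$ would be a commutative summand. Then $q'\cM(1-q')\ne\{0\}$, so by (B) there is a nonzero thin projection under $q$.

Let $r$ and $s$ be thin. By comparability in $AW^*$-algebras \cite{Ber72}, there is a central projection $t$ with $tr\precsim ts$ and $(1-t)s\precsim(1-t)r$. So $tr\precsim t(1-s)$ and $(1-t)s\precsim(1-t)(1-r)$, which gives $r\oplus s\precsim1\oplus0$ in $M_2(\cM)$. Hence the corner of $M_2(\cM)$ determined by $r\oplus s$ is isomorphic to a corner of $\cM$, and is countably normed.

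For each pair $n,m\ge1$, choose a thin projection $r$ with $\vp_n(r)>1-1/m$, if there is one. Let $T$ be the countable set consisting of the chosen projections and $0$. Fix $\delta\in(0,1)$. We claim that every nonzero projection $q$ dominates a nonzero projection $e$ such that
\begin{equation}\tag{$**$}
e(1-r)e~\le~\delta^2e\qquad\text{for some }r\in T.
\end{equation}
We may assume that $q$ is thin. Given $m$, there is an $n$ with $\vp_n(q)>1-1/m$. So a projection $r\in T$ was chosen for this pair, and
\[
2-\tfrac2m~<~\vp_n(q+r)~\le~\norm{q+r}~\le~1+\norm{rq}.
\]
For large $m$, the element $qrq-(1-\delta^2)q$ therefore has a nonzero positive part. The claim follows from (A).

Now let $a\in M_2(\cM)$ be positive of norm $1$, and let $w\ne0$ satisfy $(*)$ with $\lambda=1-\delta$. If $w_1\ne0$, then $w_1\cM$ contains a nonzero projection $e_1=w_1y$ satisfying $(**)$, and we replace $w$ by $wy$. If $w_1=0$, we put $e_1=0$. We then do the same with the second coordinate, and normalize. The result is a unit vector $w$, still satisfying $(*)$, with $w_i=e_iw_i$ and $e_i(1-r_i)e_i\le\delta^2e_i$ for some $r_1,r_2\in T$.

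Put $R:=r_1\oplus r_2$. Then $\AB{w,(1-R)w}\le\delta^2\AB{w,w}$, so $\norm{w-Rw}\le\delta$. Consequently,
\[
\norm{RaR}~\ge~\norm{\AB{Rw,aRw}}~\ge~\norm{\AB{w,aw}}-2\delta~\ge~1-3\delta.
\]
The set $T$ does not depend on $a$ or $\delta$. So the compressions to countably many countably normed corners determine the norm of every positive element of $M_2(\cM)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smallness}]
Let $(\vp_n)$ be weak$^*$ dense in the state space of $\cA$, and extend each $\vp_n$ to a state of $\ol\cA$. By \cite{Ham81}, the algebra $\ol\cA$ is monotone complete, and each of its self-adjoint elements is the supremum of the self-adjoint elements of $\cA$ below it. Let $x\in\ol\cA$ be positive, and put $c:=\sup_n\vp_n(x)$. If $a\in\cA$ is self-adjoint and $a\le x$, then $\vp_n(a)\le c$ for all $n$, so $a\le c1$ by density. Hence $x\le c1$. This shows that $\ol\cA$ is countably normed.

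Matrix algebras over $AW^*$-algebras are again $AW^*$-algebras \cite{Ber58}. By Lemma \ref{double} and induction, every $M_{2^j}(\ol\cA)$ is countably normed. Therefore each $M_k(\cA)$ has a countable set of states that determines the norms of its positive elements.

Any such state $\psi$ has the form $\psi(a)=\sum_{i,j}\AB{\xi_i,\pi(a_{ij})\xi_j}$, for a unital representation $\pi$ of $\cA$ and vectors with $\sum_{i=1}^k\norm{\xi_i}^2=1$. Compressing $\pi$ to the span of the $\xi_i$ gives a unital completely positive map $\Theta_\psi$ into a matrix algebra, with $\norm{(\Theta_\psi(a_{ij}))_{i,j}}\ge\psi(a)$ for $a\ge0$. The direct sum of these countably many maps acts on a separable Hilbert space and preserves the norms of all positive matrices. So it is a unital complete isometry.
\end{proof}

\begin{thebibliography}{SWW86}
\small

\bibitem[AAP86]{AAP86}
C.~A. Akemann, J.~Anderson, and G.~K. Pedersen, \emph{Excising states of $C^*$-algebras}, Canad. J. Math. \textbf{38} (1986), 1239--1260.

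\bibitem[AF08]{AF08}
M.~Argerami and D.~R. Farenick, \emph{Local multiplier algebras, injective envelopes, and type I $W^*$-algebras}, J. Operator Theory \textbf{59} (2008), 237--245.

\bibitem[Ber58]{Ber58}
S.~K. Berberian, \emph{$N\times N$ matrices over an $AW^*$-algebra}, Amer. J. Math. \textbf{80} (1958), 37--44.

\bibitem[Ber72]{Ber72}
S.~K. Berberian, \emph{Baer $*$-rings}, Springer, 1972.

\bibitem[Dix77]{Dix77}
J.~Dixmier, \emph{$C^*$-algebras}, North-Holland, 1977.

\bibitem[Dye70]{Dye70}
J.~A. Dyer, \emph{Concerning $AW^*$-algebras}, Notices Amer. Math. Soc. \textbf{17} (1970), 788.

\bibitem[Ham79a]{Ham79a}
M.~Hamana, \emph{Injective envelopes of $C^*$-algebras}, J. Math. Soc. Japan \textbf{31} (1979), 181--197.

\bibitem[Ham79b]{Ham79b}
M.~Hamana, \emph{Injective envelopes of operator systems}, Publ. Res. Inst. Math. Sci. \textbf{15} (1979), 773--785.

\bibitem[Ham81]{Ham81}
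M.~Hamana, \emph{Regular embeddings of $C^*$-algebras in monotone complete $C^*$-algebras}, J. Math. Soc. Japan \textbf{33} (1981), 159--183.

\bibitem[Ham85]{Ham85}
M.~Hamana, \emph{Injective envelopes of $C^*$-dynamical systems}, T\^ohoku Math. J. \textbf{37} (1985), 463--487.

\bibitem[Ham01]{Ham01}
M.~Hamana, \emph{Infinite, $\sigma$-finite, non-$W^*$, $AW^*$-factors}, Internat. J. Math. \textbf{12} (2001), 81--95.

\bibitem[KK17]{KK17}
M.~Kalantar and M.~Kennedy, \emph{Boundaries of reduced $C^*$-algebras of discrete groups}, J. Reine Angew. Math. \textbf{727} (2017), 247--267.

\bibitem[KS23]{KS23}
J.~Kaad and M.~Skeide, \emph{Kernels of Hilbert module maps: A counterexample}, J. Operator Theory \textbf{89} (2023), 343--348.

\bibitem[Sai09]{Sai09}
K.~Sait\^o, \emph{The smallness problem for $C^*$-algebras}, J. Math. Anal. Appl. \textbf{360} (2009), 369--376.

\bibitem[SW07]{SW07}
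K.~Sait\^o and J.~D.~M. Wright, \emph{On classifying monotone complete algebras of operators}, Ric. Mat. \textbf{56} (2007), 321--355.

\bibitem[SW13]{SW13}
K.~Sait\^o and J.~D.~M. Wright, \emph{Monotone complete $C^*$-algebras and generic dynamics}, Proc. London Math. Soc. \textbf{107} (2013), 549--589.

\bibitem[SW15]{SW15}
K.~Sait\^o and J.~D.~M. Wright, \emph{Monotone complete $C^*$-algebras and generic dynamics}, Springer Monographs in Mathematics, Springer, 2015.

\bibitem[SWW86]{SWW86}
D.~Sullivan, B.~Weiss, and J.~D.~M. Wright, \emph{Generic dynamics and monotone complete $C^*$-algebras}, Trans. Amer. Math. Soc. \textbf{295} (1986), 795--809.

\bibitem[Tak78]{Tak78}
O.~Takenouchi, \emph{A non-$W^*$, $AW^*$-factor}, Lecture Notes in Math., vol.~650, Springer, 1978, pp.~135--139.

\bibitem[Wri76a]{Wri76a}
J.~D.~M. Wright, \emph{Regular $\sigma$-completions of $C^*$-algebras}, J. London Math. Soc. \textbf{12} (1976), 299--309.

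\bibitem[Wri76b]{Wri76b}
J.~D.~M. Wright, \emph{Wild $AW^*$-factors and Kaplansky--Rickart algebras}, J. London Math. Soc. \textbf{13} (1976), 83--89.

\end{thebibliography}

\end{document}
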